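\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.0cm,bottom=2.0cm,left=3.3cm,right=3.3cm,includehead,includefoot]{geometry}

\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\op}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Computation of the Central Invariants\\ of the Constrained KP Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We diagonalize the Poisson pencil of each constrained KP hierarchy at constant fields, exactly in the dispersion parameter. The theorem of Liu, Zhang and Zhou that its central invariants equal $\frac1{24}$ then follows from Taylor's formula at a critical point.
\end{abstract}

\parskip 1ex

\section{Introduction}

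Central invariants, introduced by Dubrovin, Liu and Zhang \cite{DLZ1, LZ}, classify the deformations of a semisimple bihamiltonian structure of hydrodynamic type up to Miura type transformations. The value $\frac1{24}$ is the one taken by the topological deformation of the principal hierarchy of a semisimple Frobenius manifold \cite{DLZ2, DZ}. Liu, Zhang and Zhou \cite{LZZ} found this value for the constrained KP hierarchies, whose bihamiltonian structures are due to Oevel and Strampp \cite{OS} and to Cheng \cite{Ch}. For later work on the topological nature of these hierarchies, see \cite{CLPS, FYZ}.

The proof in \cite{LZZ} follows the method developed in \cite{DLZ2} for the Drinfeld--Sokolov hierarchies. Both brackets are written as double contour integrals of star products and expanded to second order in the dispersion parameter. The coefficients are evaluated at the critical points of the symbol $\lm(p)$ of the Lax operator, and three sums over these points are then computed by residues. Recently Liu, Qu and Wu \cite{LQW} shortened the first part of this procedure for several lattice hierarchies, by finding closed formulae for generating kernels of the brackets. They too then expand at the critical points and compute a sum by residues. Another description of the central invariants, through the roots of the characteristic polynomial of the symbol of the pencil, is given in \cite{DLZ2}. Lorenzoni, Pedroni and Raimondo \cite{LPR} used it to study Drinfeld--Sokolov reduction.

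We use this last description, and we take from \cite{DLZ2, LZZ} the idea of using the values of $\lm(p)$ as covectors. The new step is to evaluate at the solutions of
\[
\lm(p+h)=\lm(p-h)
\]
instead of at the critical points, where $2h$ is the variable of the symbol. With this choice both brackets are diagonal to all orders. So the brackets need not be expanded, and no sum over critical points has to be evaluated. This gives a short proof of the theorem of \cite{LZZ}, which uses only the definitions of the brackets and of the invariants.

\begin{thm}
For every $n\ge0$, the bihamiltonian structure \eqref{br1}, \eqref{br2} of the $(n+1)$-constrained KP hierarchy is semisimple, and its $n+2$ central invariants all equal $\frac1{24}$.
\end{thm}

Sec.\,\ref{sec-2} describes the two brackets. Sec.\,\ref{sec-3} defines the central invariants and relates them to the characteristic polynomial. The Main Theorem is proved in Sec.\,\ref{sec-4}, and Sec.\,\ref{sec-5} contains some remarks on the proof.

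\section{The hierarchies and their bihamiltonian structures}\label{sec-2}

Put $D=\epsilon\p$, where $\p=\p/\p x$. For a pseudo-differential operator $A$, let $A_+$ be its differential part, let $A_-=A-A_+$, and let $\res A$ be the coefficient of $D^{-1}$. Integrals are taken modulo total derivatives, so that $\int\res[A,B]\,dx=0$ and $\int \res(A_+B)\,dx=\int\res(AB_-)\,dx$; see \cite{Di}.

The $(n+1)$-constrained KP hierarchy consists of the flows $\epsilon\,\p L/\p t_m=[(L^{m/(n+1)})_+,L]$, $m\ge1$, of the operator
\[
L=D^{n+1}+\sum_{i=1}^n v_iD^{i-1}+(D-w)^{-1}u .
\]
Its fields are $\bv=(v_1,\dots,v_n,w,u)$, with $u\ne0$. A variation $\delta\bv$ changes $L$ by
\begin{equation}\label{dL}
\delta L=\sum_{i=1}^n\delta v_i\,D^{i-1}+(D-w)^{-1}\,\delta w\,(D-w)^{-1}u+(D-w)^{-1}\delta u .
\end{equation}
As in \cite{LZZ}, we attach to a local functional $F$ the operator
\begin{equation}\label{grad}
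X=\sum_{i=1}^nD^{-i}\frac{\delta F}{\delta v_i}+\frac{\delta F}{\delta w}\,\frac1u\,(D-w)+\frac{\delta F}{\delta u}.
\end{equation}
It has order at most $1$, and multiplying \eqref{grad} by \eqref{dL} gives
\begin{equation}\label{pair}
\int\res(X\,\delta L)\,dx=\int\frac{\delta F}{\delta\bv}\cdot\delta\bv\,dx .
\end{equation}
Let $Y$ be attached in the same way to a functional $G$. The two Poisson brackets of \cite{Ch, OS}, in the form considered in \cite{LZZ}, are
\begin{align}
\{F,G\}_1&=\frac1\epsilon\int\res\big([L,X_+]Y-[L,X]_+Y\big)\,dx,\label{br1}\\
\{F,G\}_2&=\frac1\epsilon\int\res\Big((LY)_+LX-(YL)_+XL+\frac1{n+1}X[L,K_Y]\Big)\,dx.\label{br2}
\end{align}
Here $K_Y$ is the differential expression, linear in $\delta G/\delta\bv$, determined by $\epsilon\,\p K_Y=\res[L,Y]$.

After moving $X$ to the left, the operator that multiplies it is $[L,Y_-]-[L,Y]_-$ in \eqref{br1}, and $L(YL)_--(LY)_-L+\frac1{n+1}[L,K_Y]$ in \eqref{br2}. Hence, for a constant $z$ and $M=L-z$,
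\begin{equation}\label{pencil}
\{F,G\}_2-z\{F,G\}_1=\frac1\epsilon\int\res\Big(X\Big(M(YM)_--(MY)_-M+\frac{[M,K_Y]}{n+1}\Big)\Big)\,dx .
\end{equation}

\section{Definition of the central invariants}\label{sec-3}

Write the brackets as $\{F,G\}_a=\int\frac{\delta F}{\delta\bv}\cdot\mathcal P_a\frac{\delta G}{\delta\bv}\,dx$, $a=1,2$, where $\mathcal P_a$ is a matrix differential operator. Its $\epsilon^m$ term contains $m+1$ derivatives in total. So, when the fields $\bv$ are constant,
\[
\mathcal P_a=\pi_a(\epsilon\p)\,\p,\qquad \pi_a(k)=g_a+P_ak+Q_ak^2+\cdots,
\]
where $\pi_a(k)$ is a matrix polynomial in $k$ whose coefficients are contravariant tensors on the space of the $\bv$. Since the brackets are skew-symmetric, $g_a$ is symmetric and $P_a$ is antisymmetric.

The structure is \emph{semisimple} if, near a generic point, the roots $\lm_i$ of $\det(g_2-zg_1)$ form a system of coordinates. In these \emph{canonical coordinates} $g_1=\diag(f^i)$ and $g_2=\diag(\lm_if^i)$. With all components taken in these coordinates, the \emph{central invariants} are \cite{DLZ1}
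\begin{equation}\label{ci}
c_i=\frac1{3(f^i)^2}\bigg(Q_2^{ii}-\lm_iQ_1^{ii}+\sum_{j\ne i}\frac{(P_2^{ji}-\lm_iP_1^{ji})^2}{f^j(\lm_j-\lm_i)}\bigg).
\end{equation}
The following reformulation is known \cite{DLZ2}; see also \cite[Sec.\,2]{LPR}. We include its proof.

\begin{lemma}\label{lem-1}
If $z(k)=\lm_i+\sigma k^2+O(k^3)$ satisfies $\det\big(\pi_2(k)-z(k)\pi_1(k)\big)=0$, then $c_i=\sigma/(3f^i)$.
\end{lemma}

\begin{proof}
In canonical coordinates, the $(i,i)$ entry of the matrix is $(Q_2^{ii}-\lm_iQ_1^{ii}-\sigma f^i)k^2+O(k^3)$. The other diagonal entries are $f^j(\lm_j-\lm_i)+O(k)$, and the off-diagonal entries are those of $(P_2-\lm_iP_1)k+O(k^2)$. Thus only the identity and the transpositions $(i\,j)$ contribute to the determinant modulo $k^3$. By \eqref{ci} and the antisymmetry of $P_a$, their sum is
\[
k^2\big(3(f^i)^2c_i-\sigma f^i\big)\prod_{j\ne i}f^j(\lm_j-\lm_i)+O(k^3).
\]
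The coefficient of $k^2$ must vanish, and the lemma follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec-4}

To find $\pi_1$ and $\pi_2$, we may set $\epsilon=1$ and take $\bv$ constant. Then $L=\lm(\p)$, where
\[
\lm(p)=p^{n+1}+\sum_{i=1}^nv_ip^{i-1}+\frac u{p-w}.
\]
We work over $\mathbb C$ and expand rational functions of $p$ at $p=\infty$. For such a series $y$, we write $y_-$ for its part in negative powers of $p$ and $\res y$ for the coefficient of $p^{-1}$. For a parameter $h$, put
\[
\phi(p)=\frac{\lm(p+h)-\lm(p-h)}{2h},\qquad \Delta(p)=(p-w)^2-h^2 .
\]
The product $\Delta\phi$ is a polynomial in $p$ and $h^2$, of degree $n+2$ in $p$. At $h=0$ it equals $(p-w)^2\lm'(p)$, which is a polynomial independent of $u$, minus $u$. For generic $\bv$ it therefore has $n+2$ simple roots $r_i\ne w$. So for small $h$ the function $\phi$ has $n+2$ simple zeros $\rho_i=r_i+O(h^2)$, which are analytic and even in $h$ and satisfy $\Delta(\rho_i)\neq0$. We set
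\[
\Lambda_i=\lm(\rho_i+h)=\lm(\rho_i-h).
\]

Let $T$ be the space of functions $q(p)/\Delta(p)$, where $q$ is a polynomial of degree at most $n+1$. It is the same for $h$ and $-h$. Since $u\ne0$, the formula
\[
\tau_h(\alpha)=\sum_{i=1}^n\alpha_i(p-h)^{i-1}+\frac{u\,\alpha_{n+1}}{\Delta(p)}+\frac{\alpha_{n+2}}{p+h-w}
\]
defines an isomorphism $\tau_h\colon\mathbb C^{n+2}\to T$, also for $h=0$. Let $E(h)$ be the square matrix whose $i$-th row $E_i(h)$ is the linear form $\alpha\mapsto\tau_h(\alpha)(\rho_i)$. It is invertible, because a polynomial of degree at most $n+1$ is determined by its values at $n+2$ points.

\begin{lemma}\label{lem-2}
For small $h$ and every $z$,
\begin{equation}\label{diag}
E(h)\,\big(\pi_2(2h)-z\,\pi_1(2h)\big)\,E(-h)^{\mathsf T}=\diag\big((\Lambda_i-z)\,\phi'(\rho_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $h\ne0$. Every operator whose coefficients are constant multiples of $e^{2hx}$ can be written as
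\[
\op y_h:=e^{hx}\,y(\p)\,e^{hx}=e^{2hx}\,y(\p+h)
\]
for a series $y(p)$. From $f(\p)e^{hx}=e^{hx}f(\p+h)$ we obtain the rules
\begin{gather*}
f(\p)\op y_h=\op{f(p+h)y}_h,\qquad \op y_hf(\p)=\op{f(p-h)y}_h,\qquad (\op y_h)_-=\op{y_-}_h,\\
\res\op y_h=e^{2hx}\res y,\qquad \res\big(\op f_{-h}\op y_h\big)=\res(fy).
\end{gather*}
In particular, by \eqref{dL}, the variation $\delta\bv=e^{2hx}\alpha$ gives $\delta L=\op{\tau_h(\alpha)}_h$.

In each of the identities \eqref{pair} and \eqref{pencil}, the two integrands differ by the $x$-derivative of a differential expression that is bilinear in two arbitrary vector functions. We shall take one of these proportional to $e^{2hx}$ and the other to $e^{-2hx}$. Such an expression is then constant, so the integral signs may be dropped.

\emph{Step 1: the covectors.} Fix $i$ and $j$, and substitute
\[
\frac{\delta F}{\delta\bv}=e^{-2hx}E_i(h),\qquad \frac{\delta G}{\delta\bv}=e^{2hx}E_j(-h).
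\]
Then $X=\op\xi_{-h}$ and $Y=\op y_h$ for some series $\xi,y=O(p)$. Applied to $\delta\bv=e^{\pm2hx}\alpha$, the identity \eqref{pair} gives
\begin{equation}\label{eval}
\res(\xi\theta)=\theta(\rho_i),\qquad \res(y\theta)=\theta(\rho_j)\qquad\text{for all }\theta\in T.
\end{equation}
Put $a=\lm(p+h)-z$ and $b=\lm(p-h)-z$, so that $a-b=2h\phi$. Then $MY=\op{ay}_h$, $YM=\op{by}_h$ and $K_Y=e^{2hx}\res(\phi y)$. Hence \eqref{pencil} says that $2h$ times the $(i,j)$ entry of the left side of \eqref{diag} equals $\res\big(\xi J(y)\big)$, where
\[
J(y)=a\,(by)_--b\,(ay)_-+\frac{a-b}{n+1}\,\res(\phi y).
\]

\emph{Step 2: replacing $y$ by a rational function.} The function
\[
y_0=\frac{\Delta(p)}{\Delta(\rho_j)\,(p-\rho_j)}
\]
is $O(p)$, and it also satisfies $\res(y_0\theta)=\theta(\rho_j)$ for $\theta\in T$. So $\eta=y-y_0$ has $\eta/\Delta=O(p^{-1})$ and $\res(p^m\eta/\Delta)=0$ for $0\le m\le n+1$. This means that $\eta=\gamma p^{-n-1}+O(p^{-n-2})$ for some constant $\gamma$. Since $a$ and $b$ begin with $p^{n+1}$ and $\phi$ begins with $(n+1)p^n$,
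\[
J(\eta)=a(b\eta-\gamma)-b(a\eta-\gamma)+(a-b)\gamma=0 .
\]
Therefore $J(y)=J(y_0)$.

\emph{Step 3: evaluation.} If $\Delta f$ is a polynomial, then $(fy_0)_-=f(\rho_j)/(p-\rho_j)$. This applies to $f=a,b,\phi$, for which $a(\rho_j)=b(\rho_j)=\Lambda_j-z$ and $\phi(\rho_j)=0$. Thus
\[
J(y_0)=2h\,(\Lambda_j-z)\,\frac{\phi(p)}{p-\rho_j}.
\]
This function belongs to $T$. By \eqref{eval}, $\res\big(\xi J(y_0)\big)$ is its value at $p=\rho_i$, which is $2h(\Lambda_j-z)\phi'(\rho_j)\delta_{ij}$. This proves \eqref{diag}.
\end{proof}

Now put $\lm_i=\lm(r_i)$. The function $\tau_0(\alpha)$ is the derivative of $\lm(p)$ with respect to $\bv$ in the direction $\alpha$, and $\lm'(r_i)=0$. So the invertible matrix $E(0)$ is the Jacobian matrix of the $\lm_i$. Hence the $\lm_i$ are local coordinates, and in particular they are distinct at a generic point. At $h=0$, \eqref{diag} shows that they are canonical coordinates, with
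\[
f^i=\lm''(r_i)\ne0 .
\]
This proves semisimplicity.

By \eqref{diag}, $\Lambda_i$ is a root of $\det\big(\pi_2(k)-z\pi_1(k)\big)$ for $k=2h$. Taylor's formula at the critical point $r_i$ gives
\[
\Lambda_i=\lm\big(r_i+h+O(h^2)\big)=\lm_i+\frac12\lm''(r_i)h^2+O(h^3)=\lm_i+\frac{f^i}8k^2+O(k^3).
\]
Lemma \ref{lem-1} now yields $c_i=\frac13\cdot\frac18=\frac1{24}$, which completes the proof of the Main Theorem. \hfill$\Box$

\section{Conclusion}\label{sec-5}

Lemma \ref{lem-2} gives more than the central invariants, since it determines the roots of the characteristic polynomial to all orders in $k$. They are the values of $z$ for which the equation $\lm(p)=z$ has two solutions that differ by $k$. For example, when $n=0$ we have
\[
\pi_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\pi_2=\begin{pmatrix}2&w+k\\w-k&2u\end{pmatrix},\qquad
\rho_\pm=w\pm\sqrt{u+h^2},
\]
and the roots are $\Lambda_\pm=w\pm\sqrt{4u+k^2}$.

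The choice of covectors has a classical explanation. Up to the factor $\Delta(p)/\Delta(\rho_j)$, the operator $\op{y_0}_h$ is
\[
\big\langle(p-\rho_j)^{-1}\big\rangle_h=e^{(\rho_j+h)x}\,\p^{-1}\,e^{-(\rho_j-h)x}.
\]
This is built from an eigenfunction of $L$ and an eigenfunction of its adjoint, both with eigenvalue $\Lambda_j$. For differential Lax operators, such products are the familiar elements of the kernel of the Adler map \cite{Di}. The factor $\Delta$ is the only change needed to accommodate the pole of $\lm$.

Conversely, if the term $(D-w)^{-1}u$ is removed, the proof goes through with $\Delta=1$, with $T$ the space of polynomials of degree less than $n$, and with $\xi,y=O(p^{-1})$. It then recovers the value $\frac1{24}$ obtained in \cite{DLZ2} for the Gelfand--Dickey hierarchies.

\end{document}
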